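# Schauder estimates for Kimura operators with arbitrary correlations: the sharp corner exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pop bounded the $C^{2+\alpha}_{WF}$ norm of a solution of a Kimura equation by its supremum norm and the data. Her operators have normalized cross terms that vanish on the boundary. We remove this restriction, without any smallness assumption and allowing the drift to vanish. The theory holds for all $\alpha\in(0,1)$ below a positive critical exponent, which is determined in every dimension by an ordinary differential equation attached to the corners of codimension two. Schauder regularity fails at and above this exponent. As an application, we remove the smallness hypothesis from the Bass–Perkins uniqueness theorem for square-root diffusions.

## 1. Introduction

Let $S=[0,\infty)^n\times\mathbb R^m$. Put $\sigma_i=\sqrt{x_i}$ for $i\le n$ and $\sigma_i=1$ for $i>n$. We study

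$$Lu=\sum_{i,j=1}^{n+m}a_{ij}\,\sigma_i\sigma_j\,u_{x_ix_j}+\sum_{i=1}^{n+m}b_i\,u_{x_i}, \tag{1}$$

where $(a_{ij})$ is symmetric and uniformly positive definite, and $b_i\ge0$ on $\{x_i=0\}$ for $i\le n$.

**Previous results.**

- Epstein and Mazzeo [EM] developed a Schauder theory for generalized Kimura operators. In the notation (1), these have $a_{ij}=\sigma_i\sigma_j\tilde a_{ij}$ for $i\ne j$, with regular $\tilde a_{ij}$. Each degenerate variable therefore decouples from the others on its own face.
- For the same class with Hölder coefficients, Pop [P, Theorem 1.1] proved local $C^{k,2+\alpha}_{WF}$ estimates in terms of $\sup|u|$ and $u_t-Lu$. She deduced smoothing of continuous initial data.
- For $m=0$ and Hölder coefficients, Bass and Perkins [BP] proved that the martingale problem for (1) is well posed when the off-diagonal entries are sufficiently small on the boundary (their condition (1.4)). The diagonal case with continuous coefficients and positive boundary drift is due to Athreya, Barlow, Bass and Perkins [ABBP].
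- For arbitrary $(a_{ij})$ and strictly positive boundary drift, Zhang and Du [ZD] proved a Krylov–Safonov estimate for $u$ itself. They note that uniqueness is unresolved beyond the almost diagonal case. They also mention a working paper aiming at a Schauder estimate, which to my knowledge has not appeared.
- Cora, Fioravanti, Pagliarin and Vita [CFPV] treat related elliptic equations in divergence form on orthants. Their Liouville theorem also requires the normal block of the matrix to be diagonal.

**What is new.** We prove the second-order Schauder estimate for the whole class (1) (Theorem 1), and we find the exact range of $\alpha$ (Theorem 2). We then solve the Cauchy problem with scale-invariant smoothing rates (Theorem 3). Finally, we prove well-posedness of the martingale problem with no condition on the off-diagonal entries beyond ellipticity (Theorem 4).

The cross terms in (1) scale like the diagonal terms, so they cannot be treated as a perturbation of the product models in [BP, EM]. We use Simon's blow-up method [Si] and a new Liouville theorem. The key observation is that, in square-root coordinates, each mixed normal derivative of a solution of the model equation satisfies a closed scalar equation. That equation has barriers depending on only two variables. No estimate from [BP, EM, P, ZD] is used.

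## 2. Results

### Notation

Set $s_i=2\sqrt{x_i}$ for $i\le n$ and $s_i=x_i$ for $i>n$. From now on $u_i$, $u_{ij}$ and $D$ denote derivatives in $s$. For $i\le n$ put $N_iu=u_i/s_i$. Then, for $i\le n$,

$$u_{x_i}=2N_iu,\qquad \sigma_i\sigma_ju_{x_ix_j}=u_{ij}-\delta_{ij}N_iu. \tag{2}$$

Thus $\partial_t-L$ has the form

$$\mathcal Pu=u_t-\sum_{i,j} a_{ij}u_{ij}-\sum_{i\le n}\beta_iN_iu-\sum_i e_iu_i-cu \tag{3}$$

with $\beta_i=2b_i-a_{ii}$. We treat general operators (3), with coefficients depending on $P=(t,s)$.

Define

$$d(P,P')=\max\big(|t-t'|^{1/2},\max_i|s_i-s_i'|\big),$$
$$Q_r(P_0)=\{P\in\mathbb R\times S:\ t\le t_0,\ d(P,P_0)\le r\}.$$

On a set $G$, let $|g|_{0;G}$ be the supremum norm, and let

$$[g]_{\omega;G}=\sup_{P\neq P'}\frac{|g(P)-g(P')|}{\omega(d(P,P'))}.$$

For vector-valued $g$ we take the maximum over the components. When $\omega(h)=h^\alpha$ we write $[g]_\alpha$, and $C^\alpha$ has the norm $\|g\|_\alpha=|g|_0+[g]_\alpha$.

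Let $\mathcal X(G)$ consist of the functions for which $u,u_t,Du,D^2u$ are continuous on $G$ and $u_i=0$ on $G\cap\{s_i=0\}$ for each $i\le n$. On a product set meeting $\{s_i=0\}$,

$$N_iu(t,s)=\int_0^1u_{ii}(t,s_1,\dots,\lambda s_i,\dots,s_{n+m})\,d\lambda. \tag{4}$$

So $N_iu$ extends continuously to that face, where it equals $u_{ii}$. Put

$$\mathcal Du=(u_t,D^2u,N_1u,\dots,N_nu),\qquad \|u\|_{2+\alpha}=\|u\|_\alpha+\|Du\|_\alpha+\|\mathcal Du\|_\alpha,$$

and $X^\alpha(G)=\{u\in\mathcal X(G):\|u\|_{2+\alpha}<\infty\}$. By (2), $C^\alpha$ and $X^\alpha$ are locally the spaces $C^\alpha_{WF}$ and $C^{2+\alpha}_{WF}$ of [P], with equivalent norms.

### The critical exponent

Let $-1<\rho<1$ and $p_1,p_2\ge-1$. Put $\xi=\arccos(-\rho)$. For $\theta\in(0,\xi)$ put $\theta_1=\theta$ and $\theta_2=\xi-\theta$, and define

$$B=p_1(\cot\theta_1-\cot\xi)-p_2(\cot\theta_2-\cot\xi),\qquad E=\sum_{i=1}^2p_i(1+\cot\xi\cot\theta_i),$$

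$$T_\mu\phi=\phi''+(B\phi)'+(\mu^2+\mu E)\phi .$$

Call $\mu\ge0$ *admissible* if $T_\mu\phi=0$ has a positive solution on $(0,\xi)$. Let $\mu_*(\rho,p_1,p_2)$ be the supremum of the admissible $\mu$. On the corner $\{s_i=s_j=0\}$, where $i<j\le n$, define

$$\rho_{ij}=\frac{a_{ij}}{\sqrt{a_{ii}a_{jj}}},\qquad \mu_{ij}=\mu_*\Big(\rho_{ij},\frac{\beta_i}{a_{ii}},\frac{\beta_j}{a_{jj}}\Big).$$

Fix $0<\alpha<1$, $\bar\mu>\alpha$ and $0<\delta\le1\le K$. We say that **(H)** holds on $G$ if:

- **(H1)** $(a_{ij})\ge\delta I$, and each coefficient in (3) has $C^\alpha(G)$ norm at most $K$.
- **(H2)** $a_{ii}+\beta_i\ge0$ on $G\cap\{s_i=0\}$ for $i\le n$. For (1), this says $b_i\ge0$.
- **(H3)** $\mu_{ij}\ge\bar\mu$ on $G\cap\{s_i=s_j=0\}$ for $i<j\le n$.

**Theorem 1 (local estimate).** Let $0<r\le1$, and let (H) hold on $Q_r=Q_r(P_0)$. Suppose that $u\in X^{\alpha_0}(Q_r)$ for some $\alpha_0\in(0,\alpha]$, and that $f=\mathcal Pu\in C^\alpha(Q_r)$. Then $u\in X^\alpha(Q_{r/2})$ and

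$$r|Du|_{0;Q_{r/2}}+r^2|\mathcal Du|_{0;Q_{r/2}}+r^{2+\alpha}[\mathcal Du]_{\alpha;Q_{r/2}}\le C\big(|u|_{0;Q_r}+r^2|f|_{0;Q_r}+r^{2+\alpha}[f]_{\alpha;Q_r}\big),$$

where $C=C(n,m,\alpha,\bar\mu,\delta,K)$.

**Theorem 2 (size and sharpness of the exponent).**

(a) If $\rho\le0$, then $\mu_*\ge2$. If $\rho>0$, then $\mu_*\ge2\frac{1-\rho}{1+\rho}$. If $3\rho\le3+p_1+p_2$, then $\mu_*\ge1$.

(b) For $-1\le p<0$,
$$\limsup_{\rho\uparrow1}\mu_*(\rho,p,p)\le\frac{(1+2p)^2}{4|p|}.$$
In particular, $\mu_*$ takes arbitrarily small values.

(c) Let $n\geq2$, and let $\mathcal P$ have constant coefficients satisfying (H1) and (H2), with $e=0$ and $c=0$. Suppose that $\mu_{12}\le\alpha<1$. Then there is a function $u$, belonging to $X^{\alpha_0}(Q_1(0))$ for all $\alpha_0<\mu_{12}$, such that $\mathcal Pu\in C^\alpha(Q_1(0))$ but $u\notin X^\alpha(Q_{1/2}(0))$. If $\alpha>\mu_{12}$, one can take $\mathcal Pu=0$.

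Condition (H1) gives $1-\rho_{ij}\ge\delta/K$, so (a) gives $\mu_{ij}\ge\delta/K$. Hence **Theorem 1 applies to every operator (1) with Hölder coefficients once $\alpha<\delta/K$.**

It applies for every $\alpha\in(0,1)$ if $n\le1$, or if on each corner

$$3\rho_{ij}\le1+2b_i/a_{ii}+2b_j/a_{jj}.$$

This holds whenever $\rho_{ij}\le1/3$. Kimura operators have $\rho_{ij}=0$, so Theorem 1 contains the case $k=0$ of [P, Theorem 1.1].

The higher regularity in [P] has no analogue in the class (1). For example, $u=xy-\frac{8\rho}3x^{3/2}$ solves $xu_{xx}+2\rho\sqrt x\,u_{xy}+u_{yy}=0$, and $u_{xx}$ is unbounded if $\rho\ne0$.

**Theorem 3 (Cauchy problem).** Let (H) hold on $S_T=[0,T]\times S$, and let $f\in C^\alpha(S_T)$. Consider the problem $\mathcal Pu=f$, $u(0,\cdot)=u_0$.

(a) If $u_0\in X^\alpha(S)$, there is a unique solution in $X^\alpha(S_T)$, and $\|u\|_{2+\alpha}\le C(\|u_0\|_{2+\alpha}+\|f\|_\alpha)$.

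(b) If $u_0$ is bounded and continuous, there is a unique bounded continuous solution that lies in $X^\alpha([\tau,T]\times S)$ for all $\tau\in(0,T)$. On $[\tau,T]\times S$,

$$\tau^{1/2}|Du|_0+\tau|\mathcal Du|_0+\tau^{1+\alpha/2}[\mathcal Du]_\alpha\le C(|u_0|_0+\|f\|_{\alpha;S_T}).$$

Here $C$ depends only on $T$ and the parameters in Theorem 1.

**Theorem 4 (martingale problem).** Let $m=0$. Let $a(x)$ and $b(x)$ be locally Hölder continuous on $[0,\infty)^n$. Assume that $a$ is positive definite at every point, that $b_i\ge0$ on $\{x_i=0\}$, and that $|b(x)|\le C(1+|x|)$. Then the martingale problem for $(L,C_c^2([0,\infty)^n))$ has exactly one solution from each starting point.

## 3. The two-dimensional model

On the open quadrant define

$$\Delta_\rho=\partial_1^2+2\rho\,\partial_1\partial_2+\partial_2^2,\qquad A_2=\Delta_\rho+p_1N_1+p_2N_2,$$

$$M=A_2-p_1s_1^{-2}-p_2s_2^{-2},\qquad M^*=\Delta_\rho-p_1N_1-p_2N_2.$$

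Then $\partial_1\partial_2A_2=M\partial_1\partial_2$.

Introduce coordinates $(R,\theta)$ by $s_i=R\sin\theta_i$. In them $\Delta_\rho$ is the Laplacian in polar form, and

$$R^2(p_1N_1+p_2N_2)=ER\partial_R+B\partial_\theta,\qquad B'=-R^2(p_1s_1^{-2}+p_2s_2^{-2}).$$

With $g=\exp\int B\,d\theta$, it follows that

$$M(R^\mu\phi)=R^{\mu-2}\,T_\mu\phi,\qquad M^*(R^{-\mu}g\phi)=R^{-\mu-2}g\,T_\mu\phi. \tag{5}$$

The next lemma uses classical Sturm–Liouville arguments.

**Lemma 5.**

(i) If $\mu\ge0$ and $T_\mu\phi\le0$ for some positive $\phi\in C^2(0,\xi)$, then $\mu$ is admissible. A number $\mu\ge0$ is admissible if and only if $\mu\le\mu_*$. For fixed $\mu$, the condition $\mu_*\ge\mu$ is closed in $(-1,1)\times[-1,\infty)^2$.

(ii) If $0<\mu<\mu_*$, then $T_\mu\psi=0$ has a positive solution $\psi_\mu$ such that $\psi_\mu/(\theta_1\theta_2)\to\infty$ at both endpoints.

(iii) If $\mu=\mu_*<\infty$, there is a solution that is positive on $(0,\xi)$, analytic on $[0,\xi]$, and zero at both endpoints.

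*Proof.* The endpoint $\theta_i=0$ is a regular singular point, with indicial roots $1$ and $-p_i\le1$. Let $\phi_i=\theta_i+O(\theta_i^2)$ be the Frobenius solution that is analytic there. The denominators in its recursion are $j(j+1+p_i)\ge j^2$. Hence $\phi_i/\theta_i$ depends continuously on $(\rho,p_1,p_2,\mu)$, in $C^1$ on compact subsets of $\{0\le\theta_i<\xi\}$. Near $0$ we have $g\phi_1^2\asymp\theta^{2+p_1}$, so

$$\int_0\frac{d\theta}{g\phi_1^2}=\infty. \tag{6}$$

(i) Let $\phi>0$ and $T_\mu\phi\le0$. Let $(0,\theta_0)$ be the maximal interval on which $\phi_1>0$. There $h=\phi/\phi_1$ satisfies

$$(g\phi_1^2h')'=g\phi_1T_\mu\phi\le0.$$

If $h'$ were positive at some point, (6) would force $h<0$ near $0$. So $h$ is nonincreasing. It therefore cannot blow up at $\theta_0$, and $\theta_0=\xi$. Arguing symmetrically at $\xi$, we obtain

$$\phi_1,\phi_2>0,\qquad (\phi/\phi_1)'\le0\le(\phi/\phi_2)'. \tag{7}$$

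Thus $\mu$ is admissible, and admissibility is equivalent to $\phi_1>0$. This is a closed condition on $(\rho,p_1,p_2,\mu)$, since a nontrivial nonnegative solution has no interior zero.

The value $0$ is admissible because $T_0(1/g)=0$. Now suppose that $0<\mu<\mu'$ and that $\mu'$ is admissible. By (5), there is a positive $\Psi$, homogeneous of degree $-\mu'$, with $M^*\Psi=0$. For $\tau=\mu/\mu'$,

$$M^*\Psi^\tau=\tau(\tau-1)\Psi^{\tau-2}(\Psi_1^2+2\rho\Psi_1\Psi_2+\Psi_2^2)<0.$$

By (5) again, there is $\phi>0$ with $T_\mu\phi<0$. This completes (i).

(ii) Take the strict supersolution $\phi$ just constructed. If $\phi_1$ and $\phi_2$ were proportional, (7) would make $\phi$ a multiple of $\phi_1$, which is impossible. So their Wronskian is nonzero. By (7) with $\phi=\phi_2$,

$$(\phi_2/\phi_1)'=-\kappa/(g\phi_1^2)\quad\text{for a constant }\kappa>0. \tag{8}$$

By (6), $\phi_2/\phi_1\to\infty$ at $0$. Symmetrically, $\phi_1/\phi_2\to\infty$ at $\xi$. Take $\psi_\mu=\phi_1+\phi_2$.

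(iii) Both $\phi_i$ are positive, so it suffices to show that they are proportional. If they are not, (8) holds. For slightly larger $\mu$ we then still have $\kappa>0$, $\phi_1>0$ on $(0,\xi/2]$, and $\phi_2>0$ on $[\xi/2,\xi)$. The ratio $\phi_2/\phi_1$ decreases on $(0,\xi/2]$, so $\phi_2>0$ everywhere. This contradicts the definition of $\mu_*$. ∎

### Proof of Theorem 2

In this proof $|s|^2=s_1^2+s_2^2$.

**(a)** By (5) and Lemma 5(i), it suffices to find a positive homogeneous supersolution, either of degree $\mu$ for $M$ or of degree $-\mu$ for $M^*$. The first and third assertions follow from

$$M(s_1s_2)=2\rho,\qquad M\Big(\frac{s_1s_2}{|s|}\Big)=\frac{s_1s_2}{|s|^3}\Big(\frac{6\rho s_1s_2}{|s|^2}-3-p_1-p_2\Big).$$

For the second, let $\rho>0$ and $\mu=2(1-\rho)/(1+\rho)$. Put

$$\varepsilon_i=\frac{1+p_i}{1+\rho},\qquad \varepsilon=\varepsilon_1+\varepsilon_2,\qquad\gamma=\mu+\varepsilon,\qquad F=\sum_i\varepsilon_i\log s_i-\gamma\log|s|.$$

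We have $M^*\log s_i=-(1+\rho)\varepsilon_is_i^{-2}$, and

$$M^*\log|s|=-\frac{4\rho s_1s_2}{|s|^4}-\frac{p_1+p_2}{|s|^2}\ge\frac{(1+\rho)(\mu-\varepsilon)}{|s|^2}.$$

Also

$$|DF|^2=\sum_i\varepsilon_i^2s_i^{-2}+\gamma(\mu-\varepsilon)|s|^{-2}.$$

Therefore $M^*F\le-(1+\rho)|DF|^2$, and

$$e^{-F}M^*e^F=M^*F+F_1^2+2\rho F_1F_2+F_2^2\le0.$$

The function $e^F$ is homogeneous of degree $-\mu$, as required.

**(b)** The substitution $\chi=g^{1/2}\phi$ turns $T_\mu\phi=0$ into $\chi''+V\chi=0$, where

$$V=\mu^2+\mu E+B'/2-B^2/4.$$

For $p_1=p_2=p$, the addition formula for the cotangent gives

$$B=p(\cot\theta_1-\cot\theta_2),\qquad E=p(1+\cot\theta_1\cot\theta_2).$$

As $\rho\uparrow1$ we have $\xi\uparrow\pi$. Then $V$ converges locally uniformly on $(0,\pi)$ to a function $V_\infty$ with

$$\lim_{\theta\to0}\theta^2V_\infty=|p|(\mu+1+p).$$

If $\mu>(1+2p)^2/(4|p|)$, this limit exceeds $1/4$. By comparison with Euler's equation, the solutions of the limit equation then have infinitely many zeros. Hence, for $\rho$ near $1$, some nontrivial solution of $\chi''+V\chi=0$ has two zeros in $(0,\xi)$. By Sturm's separation theorem no solution is positive, so $\mu_*<\mu$.

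**(c)** Rescale so that $a_{11}=a_{22}=1$. On functions of $(s_1,s_2)$ we then have $\mathcal P=-A_2$. Let $\mu=\mu_{12}\in(0,1)$ and $\gamma=2+\mu$. Let $\Gamma$ be the closed quadrant with the origin removed.

By Lemma 5(iii), there is a solution $W=R^\mu\phi$ of $MW=0$ that is analytic on $\Gamma$, positive inside, and zero on the axes. Put

$$u^0(s_1,s_2)=\int_0^{s_1}\!\!\int_0^{s_2}W.$$

This function is homogeneous of degree $\gamma$ and smooth in the open quadrant. By Euler's identity, $F(z)=u^0(z,1)$ satisfies

$$zF'-\gamma F=-\int_0^zW(z',1)\,dz'=\sum_{j\ge2}c_jz^j$$

near $0$. Since $\gamma$ is not an integer,

$$F=C_1z^\gamma+\sum_{j\ge2}\frac{c_jz^j}{j-\gamma}.$$

The same argument at the other axis gives a constant $C_2$. Hence

$$u=u^0-C_1s_1^\gamma-C_2s_2^\gamma$$

is smooth on $\Gamma$, satisfies $u_i=0$ on $\{s_i=0\}$, and has $u_{12}=W$.

Now $\partial_1\partial_2A_2u=MW=0$. By homogeneity, $\partial_iA_2u$ is a multiple of $s_i^{\mu-1}$. It is also smooth on $\Gamma$, so it vanishes. Thus $A_2u$ is constant and homogeneous of degree $\mu>0$, which gives $A_2u=0$.

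The function $\mathcal Du$ is smooth on $\Gamma$ and homogeneous of degree $\mu$. So $u\in X^\mu$ locally, whereas $u_{12}\notin C^\alpha$ near $0$ if $\alpha>\mu$.

For $\alpha=\mu$, take $\tilde u=u\log|s|$. It lies locally in $X^{\alpha_0}$ for every $\alpha_0<\mu$. Since $A_2u=0$, the function $A_2\tilde u$ is smooth on $\Gamma$ and homogeneous of degree $\mu$, hence locally $C^\mu$. But $\tilde u_{12}=W\log|s|+O(|s|^\mu)$ is not $C^\mu$ near $0$. ∎

## 4. Three elementary lemmas

We use the classical interpolation inequalities for parabolic Hölder norms [K, §8.8]. We also use the standard bound

$$|Du(P)-Du(P')|\le C\,d(P,P')\,(|u_t|_0+|D^2u|_0), \tag{9}$$

which holds on parabolic cylinders and on $H_T=(-\infty,T]\times S$.

**Lemma 6.** Assume that $(a_{ij})\ge0$ and that (H2) holds. Suppose $u\in\mathcal X$ has a local maximum at $P$, relative to $H_{t(P)}$. Then $(\mathcal Pu+cu)(P)\ge0$.

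*Proof.* Let $J=\{i\le n:s_i(P)=0\}$. At $P$ we have $Du=0$ and $u_t\ge0$. For $i\in J$ we have $N_iu=u_{ii}\le0$. For such $i$ we also have $u_{ij}=0$ when $j\ne i$, because $u_i$ vanishes on the face. The matrix $(u_{ij})_{i,j\notin J}$ is nonpositive. Hence

$$\mathcal Pu+cu=u_t-\sum_{i\in J}(a_{ii}+\beta_i)u_{ii}-\sum_{i,j\notin J}a_{ij}u_{ij}\ge0.\qquad∎$$

A *model operator* is an operator

$$A=\sum a_{ij}\partial_i\partial_j+\sum_{i\le n}\beta_iN_i$$

with constant coefficients, $(a_{ij})>0$ and $\beta_i\ge-a_{ii}$.

**Lemma 7.** Let $\emptyset\ne J\subset\{1,\dots,n\}$ and $0<h_1<h_2$. Put

$$\Sigma=\{P\in H_0:\ h_1\le s_j\le h_2\text{ for all }j\in J\}.$$

Let $\partial'\Sigma$ be the part of $\Sigma$ where $s_j\in\{h_1,h_2\}$ for some $j\in J$. Suppose that $U\in\mathcal X(\Sigma)$ is bounded and $U_t-AU-e\cdot DU\le0$, where $A$ is a model operator and $e$ is bounded. Then $U\le\sup_{\partial'\Sigma}U$.

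*Proof.* Fix $k\in J$ and put $Z=\sqrt{1+|s|^2}-t-\exp(\lambda s_k)$. For large $\lambda$,

$$Z_t-AZ-e\cdot DZ\ge-C+(a_{kk}\lambda^2-C\lambda)\exp(\lambda s_k)>0.$$

Moreover $Z\in\mathcal X(\Sigma)$, and $Z\to+\infty$ at infinity in $\Sigma$. So for $\eta>0$ the function $U-\eta Z$ attains its maximum. By Lemma 6 it does so on $\partial'\Sigma$. Let $\eta\to0$. ∎

**Lemma 8.** Let $\omega$ be positive and nondecreasing on $(0,\infty)$, with $\omega(2h)\le2\omega(h)$. Let $u\in\mathcal X(H_T)$ satisfy $[\mathcal Du]_\omega\le1$. If $i\le n$, $h=s_i(P)>0$ and $d(P,P')\le h/2$, then

$$|N_iu(P)-N_iu(P')|\le C\,d(P,P')\,\omega(h)/h.$$

*Proof.* Let $\bar P$ be the projection of $P$ onto $\{s_i=0\}$. Let $q$ be the Taylor polynomial of $u$ at $\bar P$ of parabolic degree two. The boundary condition gives $q_i=u_{ii}(\bar P)s_i$, so $N_iq$ is constant.

Put $w=u-q$. Within distance $2h$ of $\bar P$ we have $|w_t|+|D^2w|\le C\omega(h)$. By (9), $Dw$ has Lipschitz constant at most $C\omega(h)$ there, and so $|Dw|\le Ch\omega(h)$. Now divide $w_i$ by $s_i$, which is at least $h/2$ at both $P$ and $P'$. ∎

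## 5. The Liouville theorem

We prove Theorem 1 by induction on $n$, for all $m$ and all values of the parameters. **In Sections 5 and 6 we assume Theorem 1 for fewer than $n$ degenerate variables.** For $n=0$ this assumes nothing.

**Proposition 9.** Let $A$ be a model operator with at most $n$ degenerate variables. Let $0<\alpha_0\le\alpha<1$, with $\alpha<\mu_{ij}$ for every pair of degenerate indices. Put $\Omega(h)=h^{\alpha_0}+h^\alpha$. If $v\in\mathcal X(H_0)$ satisfies $v_t=Av$ and $[\mathcal Dv]_\Omega\le1$, then $\mathcal Dv$ is constant.

*Proof.* We write the proof for $n$ degenerate variables; it is the same for fewer.

**Step 1: differentiating the equation.** Fix $l\le n$. On a cylinder contained in $\{s_l>0\}$, regard $s_l$ as a nondegenerate variable and $\beta_lN_l$ as a first-order term with smooth coefficient. Theorem 1 is then available there, with exponent $\alpha_0$.

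Let $v^{(h)}$ be the translate of $v$ by $h$ in $s_l$. The quotients $w=(v^{(h)}-v)/h$ are locally bounded, uniformly in $h$, and

$$w_t-Aw=-\frac{\beta_l}{s_l(s_l+h)}\,v_l^{(h)}.$$

The right side is locally bounded in $C^{\alpha_0}$. By Theorem 1 and the Arzelà–Ascoli theorem, $v_l$ is locally in $X^{\alpha_0}$ on $\{s_l>0\}$, up to the other faces. It satisfies

$$(\partial_t-A+\beta_ls_l^{-2})v_l=0. \tag{10}$$

For $k\le n$ with $k\ne l$, repeat the argument in $s_k$. It shows that $W=v_{kl}$ is locally in $X^{\alpha_0}$ on $\{s_k>0,\ s_l>0\}$, and

$$(\partial_t-A+\beta_ks_k^{-2}+\beta_ls_l^{-2})W=0. \tag{11}$$

**Step 2: a bound for $W$.** Let $P$ be a point with $0<s_k\le s_l=h$. The function $s_l$ solves (10), and hence so does

$$w=v_l-N_lv(P)\,s_l=s_l\big(N_lv-N_lv(P)\big).$$

On $Q_{h/2}(P)$ we have $|w|\le2h\Omega(h)$. Dilate this cylinder to radius $1$. Equation (10) is unchanged, and $s_l$ now ranges over $[1,3]$. Theorem 1 for $n-1$ variables gives $|N_kw(P)|\le C\Omega(h)/h$, with $C$ independent of $P$. Since $W=s_kN_kw$, we obtain

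$$|W|\le C\,\frac{s_k}{s_l}\,\Omega(s_l)\quad\text{for }s_k\le s_l. \tag{12}$$

The symmetric bound holds for $s_l\le s_k$.

**Step 3: $W=0$.** Use the coordinates $(R,\theta)$ of Section 3 for the pair $(s_k/\sqrt{a_{kk}},\,s_l/\sqrt{a_{ll}})$, with $\rho=\rho_{kl}$, $p_1=\beta_k/a_{kk}$ and $p_2=\beta_l/a_{ll}$. On functions of these two variables, the operator in (11) is $-M$. The bounds of Step 2 give $|W|\le C\Omega(R)\theta_1\theta_2$.

Choose $0<\mu'<\alpha_0$ and $\alpha<\mu''<\mu_{kl}$. By Lemma 5(ii),

$$\Phi=R^{\mu'}\psi_{\mu'}+R^{\mu''}\psi_{\mu''}$$

is a positive solution of (11). The quotient $U=W/\Phi$ therefore solves

$$U_t-AU-2\sum a_{ij}(\Phi_i/\Phi)U_j=0.$$

It satisfies

$$|U|\le C\,\frac{\Omega(R)}{R^{\mu'}+R^{\mu''}}\cdot\frac{\theta_1\theta_2}{\min(\psi_{\mu'},\psi_{\mu''})}.$$

Both factors are bounded. The first tends to $0$ as $R\to0$ or $R\to\infty$. The second tends to $0$ as $\theta\to0$ or $\theta\to\xi$. So $U\to0$ as $(s_k,s_l)$ leaves the compact subsets of the open quadrant, uniformly in the other variables.

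Apply Lemma 7 to $\pm U$ with $J=\{k,l\}$, and let $h_1\to0$ and $h_2\to\infty$. This gives $v_{kl}=0$ for all distinct $k,l\le n$.

**Step 4: the tangential variables.** Write $y=(s_{n+1},\dots,s_{n+m})$, and fix $k\le n$. By (10), the function $U=N_kv$ solves $U_t=\tilde AU$ on $\{s_k>0\}$, where

$$\tilde A=A+\frac2{s_k}\sum_ja_{kj}\partial_j.$$

Let $\zeta$ be a translation in $(t,y)$ with nonpositive time component, and put $V=U(\cdot+\zeta)-U$. Then $V$ is bounded and solves the same equation. By Lemma 8,

$$\epsilon(h):=\sup_{s_k=h}|V|\le C_\zeta\,\Omega(h)/h\to0\quad\text{as }h\to\infty.$$

Moreover,

$$\tilde A\log(h/s_k)=-(a_{kk}+\beta_k)s_k^{-2}\le0.$$

Given $\eta>0$, apply Lemma 7 to $\pm V-\eta\log(h/s_k)$ on $\{h_1\le s_k\le h\}$. For small $h_1$ this function is negative on $\{s_k=h_1\}$. Hence

$$|V|\le\epsilon(h)+\eta\log(h/s_k)\quad\text{for }0<s_k\le h.$$

Let $\eta\to0$ and then $h\to\infty$. We obtain $V=0$.

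**Step 5: conclusion.** By Steps 3 and 4, $U=N_kv$ depends only on $s_k$. Its equation gives $U'=Cs_k^{-2-\beta_k/a_{kk}}$. The exponent is at most $-1$ and $U$ is bounded near $0$, so $U$ is a constant $\lambda_k$.

Therefore $w=v-\frac12\sum_{k\le n}\lambda_ks_k^2$ depends only on $(t,y)$, and

$$w_t-\sum_{i,j>n}a_{ij}w_{ij}=\text{const}.$$

If $m=0$, we are done. Otherwise $w_t$ and the entries of $D_y^2w$ are ancient solutions of a constant-coefficient heat equation, with sublinear growth. The classical interior estimates show that they are constant. ∎

## 6. Proof of Theorem 1

**Proposition 10.** Let $0<\alpha_0\le\alpha$ and $u\in X^{\alpha_0}(H_T)$. Suppose that (H) holds on

$$G=\{P\in H_T:\ d(P,\operatorname{supp}u)\le1/8\}.$$

Suppose also that $f=\mathcal Pu$, taken to be zero outside $\operatorname{supp}u$, lies in $C^\alpha(H_T)$. Then $u\in X^\alpha(H_T)$ and

$$\|u\|_{2+\alpha}\le C(\|f\|_\alpha+|u|_0),\qquad C=C(n,m,\alpha,\bar\mu,\delta,K).$$

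*Proof.* Put $\|u\|_2=|u|_0+|Du|_0+|\mathcal Du|_0$. For $0<\varepsilon\le1$ let $\omega(h)=h^\alpha+\varepsilon h^{\alpha_0}$. Then $[\mathcal Du]_\omega$ is finite. We claim that

$$[\mathcal Du]_\omega\le C([f]_\alpha+\|u\|_2), \tag{13}$$

where $C$ depends only on $\alpha_0$ and the listed parameters.

The claim suffices. Letting $\varepsilon\to0$ gives $u\in X^\alpha$. We may then apply (13) with $\alpha_0=\alpha$ and absorb $\|u\|_2$ by interpolation.

Suppose that (13) fails. Then there are $u^k,\mathcal P^k,f^k,\omega_k$ with

$$[\mathcal Du^k]_{\omega_k}=1,\qquad [f^k]_\alpha+\|u^k\|_2\to0.$$

By (4), the seminorm of $\mathcal Du^k$ equals that of $(u^k_t,D^2u^k)$. So there are points $P_k,P_k'$, with $t(P_k')\le t(P_k)$ and $r_k=d(P_k,P_k')>0$, such that

$$\big|(u^k_t,D^2u^k)(P_k)-(u^k_t,D^2u^k)(P_k')\big|\ge\tfrac12\omega_k(r_k). \tag{14}$$

Since $r_k^\alpha\le\omega_k(r_k)\le4\|u^k\|_2$, we have $r_k\to0$. One of the two points lies in $\operatorname{supp}u^k$. Hence, for large $k$, (H) holds at all points within distance $O(r_k)$ of $P_k$.

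*Rescaling.* Pass to a subsequence along which, for each $i\le n$, the ratio $s_i(P_k)/r_k$ either stays bounded or tends to $\infty$. Let $I$ be the set of indices for which it stays bounded. Let $O_k$ be obtained from $P_k$ by setting $s_i=0$ for $i\in I$.

Let $q^k$ be the Taylor polynomial of $u^k$ at $O_k$ of parabolic degree two. Define, for $t\le0$,

$$v^k(t,s)=\frac{(u^k-q^k)\big(O_k+(r_k^2t,r_ks)\big)}{r_k^2\,\omega_k(r_k)}.$$

As in Lemma 8, for $i\in I$ the function $N_iq^k$ is constant, and $v^k_i=0$ on $\{s_i=0\}$.

The functions $v^k,Dv^k,v^k_t,D^2v^k$ vanish at the origin. Since $\omega_k(r_kh)\le\omega_k(r_k)\Omega(h)$, the pair $(v^k_t,D^2v^k)$ has modulus of continuity $\Omega$. So a subsequence converges locally uniformly, together with these derivatives, to a function $v$ on

$$\{t\le0,\ s_i\ge0\text{ for }i\in I\}.$$

With $I$ as the set of degenerate indices, $v\in\mathcal X$ and $[\mathcal Dv]_\Omega\le1$. The rescaled points $P_k,P_k'$ stay bounded, so (14) shows that $\mathcal Dv$ is not constant.

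*The limit equation.* Fix $(t,s)$ and put $P=O_k+(r_k^2t,r_ks)$. For a function $F$, write

$$\langle F\rangle=\frac{F(P)-F(O_k)}{\omega_k(r_k)}.$$

Subtract the equation $\mathcal P^ku^k=f^k$ at $O_k$ from the same equation at $P$. By (H1), (9) and $\omega_k(r_k)\ge r_k^\alpha$,

$$\langle u^k_t\rangle-\sum a^k_{ij}(O_k)\langle u^k_{ij}\rangle-\sum_{i\le n}\beta^k_i(O_k)\langle N_iu^k\rangle=O\big([f^k]_\alpha+\|u^k\|_2\big)\to0.$$

Here $\langle u^k_t\rangle=v^k_t$ and $\langle u^k_{ij}\rangle=v^k_{ij}$. For $i\in I$ we have $\langle N_iu^k\rangle=N_iv^k$, which tends to $N_iv$ by (4). For $i\le n$ with $i\notin I$, put $h_k=s_i(O_k)$. Lemma 8 gives

$$|\langle N_iu^k\rangle|\le C\,\frac{r_k\,\omega_k(h_k)}{h_k\,\omega_k(r_k)}\le C\Big(\frac{r_k}{h_k}\Big)^{1-\alpha}\to0.$$

Along a further subsequence, $a^k(O_k)\to a$ and $\beta^k(O_k)\to\beta$. Hence

$$v_t=\sum a_{ij}v_{ij}+\sum_{i\in I}\beta_iN_iv.$$

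The point $O_k$ lies on every face indexed by $I$. By (H1) and (H2), the limit is therefore a model operator. By (H3) and the closedness in Lemma 5(i), it satisfies $\mu_{ij}\ge\bar\mu>\alpha$ for distinct $i,j\in I$. Proposition 9 now says that $\mathcal Dv$ is constant, a contradiction. ∎

**Localization.** Parabolic rescaling by $r\le1$ preserves (H), so we may assume $r=1$.

For $\frac12\le\tau<\tau'\le\frac78$, choose a smooth cutoff $\eta\in\mathcal X(H_{t_0})$ that equals $1$ on $Q_\tau$ and is supported in $Q_{\tau'}$, with derivatives of order $j$ bounded by $C_j(\tau'-\tau)^{-j}$. A product of one-variable cutoffs will do. To ensure that $\eta_i=0$ on $\{s_i=0\}$, let the $i$-th factor vary only where $|s_i-s_i(P_0)|$ lies in one open half of $(\tau,\tau')$, and choose a half that does not contain the number $s_i(P_0)$. Formula (4) then controls $N_i\eta$.

We have

$$\mathcal P(\eta u)=\eta f+u\,(\mathcal P+c)\eta-2\sum a_{ij}\eta_iu_j.$$

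By (9), the right side lies in $C^\alpha$. Proposition 10, with $\tau=3/4$ and $\tau'=7/8$, gives $u\in X^\alpha(Q_{3/4})$.

Put $Y(\tau)=\|u\|_{2+\alpha;Q_\tau}$. For $\frac12\le\tau<\tau'\le\frac34$, Proposition 10 and interpolation on $Q_{\tau'}$ give

$$\begin{aligned}Y(\tau)&\le C(\tau'-\tau)^{-3}\big(\|f\|_{\alpha;Q_1}+\|u\|_{\alpha;Q_{\tau'}}+\|Du\|_{\alpha;Q_{\tau'}}\big)\\&\le\tfrac12Y(\tau')+C(\tau'-\tau)^{-\nu}\big(\|f\|_{\alpha;Q_1}+|u|_{0;Q_1}\big)\end{aligned}$$

for some $\nu=\nu(\alpha)$. Iterate along $\tau_j=\frac34-\frac14\lambda^j$, where $2^{-1/\nu}<\lambda<1$. Since $Y(3/4)<\infty$, we obtain

$$Y(1/2)\le C(\|f\|_{\alpha;Q_1}+|u|_{0;Q_1}).$$

This completes the induction and proves Theorem 1. ∎

## 7. Proof of Theorem 3

**Maximum principle.** Let $\Lambda=1+|s|^2$. For large $\lambda$, both $\exp(\lambda t)$ and $\exp(\lambda t)\Lambda$ belong to $\mathcal X$ and satisfy $\mathcal PZ\ge Z$.

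Let $u$ be a bounded continuous solution that is of class $\mathcal X$ for $t>0$. Take $C_0\ge|f|_0$ and $C_1>0$ with $|u_0|\le C_0+C_1\Lambda$. By Lemma 6, the functions

$$\exp(-Kt)\big(\pm u-\exp(\lambda t)(C_0+C_1\Lambda)\big)$$

have no positive maximum. They tend to $-\infty$ as $|s|\to\infty$, so they are nonpositive. Consequently

$$|u|_0\le C(|u_0|_0+|f|_0),\qquad |u/\Lambda|_0\le C(|u_0/\Lambda|_0+|f|_0). \tag{15}$$

This gives uniqueness in both parts.

**(a)** First consider $\mathcal P_0=\partial_t-\Delta$. Even reflection in $s_1,\dots,s_n$ identifies $X^\alpha$ with the even functions in the classical space $C^{1+\alpha/2,2+\alpha}$. So (a) holds for $\mathcal P_0$ by the classical theory [K, Chapters 8–9].

Next let $\mathcal P$ be general. Suppose that $u\in X^{\alpha_0}(S_T)$ solves the problem, with $\alpha_0\le\alpha$ and data as in (a). The equation expresses $u_t(0,\cdot)$ through the data, and shows that it lies in $C^\alpha(S)$. Let $w\in X^\alpha(S_T)$ solve

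$$\mathcal P_0w=u_t(0,\cdot)-\Delta u_0,\qquad w(0,\cdot)=u_0.$$

Then $u-w$, $(u-w)_t$ and $\mathcal P(u-w)$ all vanish at $t=0$. Extend $u-w$ by zero to $t<0$, and extend the coefficients by their values at $t=0$. Proposition 10 and (15) give

$$u\in X^\alpha(S_T),\qquad\|u\|_{2+\alpha}\le C(\|u_0\|_{2+\alpha}+\|f\|_\alpha). \tag{16}$$

For existence, put $\alpha_0=\min(\alpha,\delta/(2K))$ and $\mathcal P_z=(1-z)\mathcal P_0+z\mathcal P$ for $0\le z\le1$. These operators satisfy (H1) and (H2) uniformly. By Theorem 2(a), their corner exponents are at least $\delta/K$. So (16) holds for them with $\alpha_0$ in place of $\alpha$, uniformly in $z$. The method of continuity gives a solution for $\mathcal P$ in $X^{\alpha_0}(S_T)$, and (16) places it in $X^\alpha(S_T)$.

**(b)** Mollify the even extension of $u_0$ with a kernel that is even in each variable. This gives $u_0^k\in X^\alpha(S)$ with $|u_0^k|_0\le|u_0|_0$ and $|(u_0^k-u_0)/\Lambda|_0\to0$. By (15), the corresponding solutions $u^k$ are uniformly bounded and converge locally uniformly on $S_T$.

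Apply Theorem 1 to $u^k$ with $r=\min(1,\sqrt\tau)$, at every point of $[\tau,T]\times S$. For pairs of points at distance greater than $r/2$, use the resulting supremum bound on $\mathcal Du^k$. This proves the stated estimate uniformly in $k$. The estimate and the equation pass to the limit by the Arzelà–Ascoli theorem. ∎

## 8. Proof of Theorem 4

For $R>0$, let $L^R$ have the coefficients $a\circ\pi_R$ and $b\circ\pi_R$, where $\pi_R(x)_i=\min(x_i,R)$. These are bounded and globally Hölder continuous in $s$, and they satisfy (H1) and (H2). By Theorem 2(a), (H) holds for all sufficiently small $\alpha$.

*Existence for $L^R$.* Extend the drift and diffusion coefficients to $\mathbb R^n$ by composing with $x\mapsto x^+$. They are continuous and have at most linear growth, so the associated stochastic differential equation has a weak solution $X$. While $X_i<0$, its diffusion coefficient is zero and its drift is nonnegative. Hence a solution started in the orthant stays there.

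*Uniqueness for $L^R$.* Let $X$ be any solution of the martingale problem, and let $\varphi(x)$ be smooth with compact support. By Theorem 3(a), there is $u\in X^\alpha(S_T)$ with $u_t=L^Ru$ and $u(0,\cdot)=\varphi$.

Mollify the even extension of $u$ in $s$, obtaining functions $u^\varepsilon$ that are even in each $s_i$. By (4), the operator $\partial_{x_i}=2N_i$ preserves the class of smooth even functions with bounded derivatives. So $u^\varepsilon$ is $C^{1,2}$ in $(t,x)$, with bounded derivatives.

Also $u^\varepsilon\to u$ and $\mathcal Du^\varepsilon\to\mathcal Du$ uniformly, so $(\partial_t-L^R)u^\varepsilon\to0$ uniformly. Apply Itô's formula to $u^\varepsilon(T-t,X_t)$ and let $\varepsilon\to0$. This gives

$$\mathbb E\,\varphi(X_T)=\mathbb E\,u(T,X_0).$$

Thus every initial law determines the one-dimensional marginals. By [EK, Theorem 4.4.2], it determines the law of $X$.

*Removing the truncation.* The operators $L$ and $L^R$ agree on $[0,R)^n$. Since the martingale problem for $L^R$ is well posed, the problem for $L$ stopped at the exit time $\tau_R$ from this set is also well posed [EK, Theorem 4.6.1].

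The coordinates are nonnegative and $b$ has linear growth. Gronwall's inequality therefore gives

$$\mathbb E\sum_iX_i(t\wedge\tau_R)\le C_t,$$

with $C_t$ independent of $R$. Hence $\mathbb P(\tau_R\le t)\le C_t/R\to0$. By [EK, Theorem 4.6.3], the stopped solutions determine a unique global solution. ∎

## References

[ABBP] S. R. Athreya, M. T. Barlow, R. F. Bass, E. A. Perkins, *Degenerate stochastic differential equations and super-Markov chains*, Probab. Theory Related Fields 123 (2002), 484–520.

[BP] R. F. Bass, E. A. Perkins, *Degenerate stochastic differential equations with Hölder continuous coefficients and super-Markov chains*, Trans. Amer. Math. Soc. 355 (2003), 373–405.

[CFPV] G. Cora, G. Fioravanti, F. Pagliarin, S. Vita, *Regularity for elliptic equations with monomial weights*, arXiv:2511.16516.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

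[EM] C. L. Epstein, R. Mazzeo, *Degenerate Diffusion Operators Arising in Population Biology*, Annals of Mathematics Studies 185, Princeton University Press, 2013.

[K] N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, American Mathematical Society, 1996.

[P] C. A. Pop, *$C^0$-estimates and smoothness of solutions to the parabolic equation defined by Kimura operators*, arXiv:1406.0742.

[Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.

[ZD] F. Zhang, K. Du, *Krylov–Safonov estimates for a degenerate diffusion process*, arXiv:1906.00656.
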